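\documentclass[english]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{On the power that a sink can deliver in photosynthetic and solar cell models and how to extract it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Models of solar energy conversion usually pass their energy to the reaction
center/electric circuit through a decay term, or ``sink''. Counting this energy
as work is known to break the second law for some parameters. We determine
exactly how much of it is work, for every finite Markovian model with one sink
and a unique steady state. A cyclic device that reproduces the decay term must
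release heat at a rate of at least $k_BTh$, where $h$ is the von Neumann entropy
rate of the emitted excitations. An explicit Hamiltonian transfer attains this
bound. In weak light $h\simeq j[1+\ln(\kappa/j)]$, with $j$ the current and
$\kappa$ the emission linewidth. For donor-acceptor models in this regime, even
the usual voltage formula overestimates the work of such a device by at least
$k_BT$ per excitation.
\end{abstract}
\maketitle

A solar cell or a photosynthetic unit takes heat from sunlight, gives part of it
to its surroundings and delivers the rest as work. Microscopic models seldom
include the delivery stage. They end at a sink, a one-way decay that stands for
the reaction center (RC) or the electric circuit. Sinks underlie the theory of
environment assisted transport \cite{mohseni,plenio} and of coherence enhanced
photocells \cite{scully,dorfman,creatore}, and they remain in use
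\cite{werren,shokri}.

Gelbwaser-Klimovsky and Aspuru-Guzik \cite{gk} found that several of these
models violate the second law when the energy that enters the sink is read as
power. At steady state their violation occurs in a restricted range of
parameters. For a three level system they replaced the sink by a Hamiltonian
coupling to an oscillator, which has different dynamics, and they questioned the
conclusions drawn from sink models. The power that a sink itself can deliver was
not determined.

The common way to allow for the entropy of the output is to multiply the current
by a voltage computed from the steady state populations
\cite{scully,dorfman,creatore} (see also \cite{dong}). The general form of this
prescription is the bound of Horowitz and Jacobs \cite{hj}, which is optimal for
a device that only has to maintain the steady state. Reproducing a quantum
operation can cost more than reproducing a state. Bedingham and Maroney
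\cite{bm} gave lower bounds on the excess. The worst case cost of many parallel
uses of a channel was found in \cite{fbb}, and Douglas \cite{douglas} recently
gave a variational formula for the worst case over sequential, discrete uses.
These results do not give the cost of a decay that acts continuously on one
system while other baths keep driving it.

Here we find this cost. We show that any device which acts as a sink is forced
to hold a copy of the whole stream of emitted excitations, and must pay for its
entropy. Such entropies are familiar from models in which a tape or a stream of
ancillas is given from the outset \cite{boyd,strasberg}, but we make no
assumption on how the device is built. We then construct a Hamiltonian transfer
that pays no more than this, and we evaluate the resulting power in closed form
for weak light. All proofs are in the supplementary information (SI).

\subsection*{Second law of thermodynamics}

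We use $\hbar=k_B=1$ and the sign convention of \cite{gk}, in which extracted
power is negative. The light harvesting system, S, has $d$ levels and obeys
\begin{gather}
\dot\rho=\cL\rho=\cL_0\rho+\cD\rho,\qquad
\cL_0=-i[H_S,\cdot\,]+\cL_{abs}+\cL_{loss},\nonumber\\
\cD\rho=\Gamma\left(A\rho A^\dagger-\tfrac12\{\Pi,\rho\}\right).
\label{eq:model}
\end{gather}
Here $\cL_{abs}$ and $\cL_{loss}$ are arbitrary Lindblad generators. They
describe the photons and the vibrations, at temperatures $T_{abs}$ and
$T_{loss}$. The sink operator satisfies $A^2=0$, and $\Pi=A^\dagger A$ is a
nonzero projector. This covers donor-acceptor models,
$A=|\beta\rangle\langle\alpha|$, Fenna-Matthews-Olson (FMO) models in which the
trap returns the complex to its ground state, $A=|0\rangle\langle3|$, and their
finite vibronic extensions. The trapping site need not be an eigenstate of $H_S$.

We assume a unique steady state $\rho^{ss}$. The excitation current and the heat
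currents are
\begin{equation}
j=\Gamma\,\Tr[\Pi\rho^{ss}],\qquad J_i=\Tr[H_S\,\cL_i\rho^{ss}],\quad i=abs,loss .
\end{equation}
The energy flow into the sink is $J_{abs}+J_{loss}$.

\textit{i) The load.} To decide how much of this flow is work, we replace $\cD$
by a physical device M, which we call the load. It consists of a working medium
of dimension $d_w$ and a bath with Hamiltonian $H_R$. The bath is finite but as
large as desired. It starts in its Gibbs state at $T_{loss}$, uncorrelated with
the rest. The joint state evolves as
\begin{equation}
\dot\rho_{SM}=\cL_0\rho_{SM}-i[H_R+H_{trans}(t),\rho_{SM}].
\label{eq:joint}
\end{equation}
$H_{trans}(t)$ is any piecewise continuous Hermitian operator on S and M that
vanishes at both ends of the run. Its strength and speed are unrestricted, and
work is exchanged through its time dependence. As in Eq.~\eqref{eq:model}, the
transfer does not modify $\cL_0$.

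The heat $Q$ released by the load is the increase of $\langle H_R\rangle$. The
load is cyclic in the sense that $d_w$ stays fixed as the run gets longer. In a
long run with S at $\rho^{ss}$, energy conservation gives the power
$P=\dot Q-J_{abs}-J_{loss}$, where $\dot Q$ is the mean heat rate.

Let $U_{t,s}$ be the propagator of $H_R+H_{trans}$ from $t$ to $t+s$. We call
the load $\epsilon$-\emph{faithful} if, at all times $t$ of the run and for
$0\le s\le1/\Gamma$, the channel
\begin{equation}
X\mapsto\Tr_M\big[U_{t,s}\,(X\otimes\rho_M(t))\,U_{t,s}^\dagger\big]
\label{eq:faithful}
\end{equation}
is within $\epsilon$ of $e^{s\cD}$ in diamond norm. In words, whenever the load
is tested on a fresh system it acts as the sink of the model, on coherences as
well as on populations. Nothing is assumed about its memory or its correlations
with S.

\textit{ii) The record.} Divide time into steps of length $\delta$. During one
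step the sink is the reduced action of the isometry
\begin{equation}
W_\delta=K_\delta\otimes|0\rangle+\sqrt p\,A\otimes|1\rangle,\qquad
K_\delta=e^{-\Gamma\delta\Pi/2},\quad p=1-e^{-\Gamma\delta},
\label{eq:W}
\end{equation}
which attaches a two level system (TLS) to S. Alternating $e^{\delta\cL_0}$ and
$W_\delta$ produces a stationary chain of TLSs, $E_1E_2\ldots$, which we call
the record. Its von Neumann entropy per unit time is
\begin{equation}
h=\lim_{\delta\to0}h_\delta,\qquad
h_\delta=\lim_{n\to\infty}\frac{S(E_1\ldots E_n)}{n\delta},
\label{eq:h}
\end{equation}
where $\Gamma\delta$ runs over powers of $1/2$. The limit exists and is finite
(SI~I\,B). It depends only on Eq.~\eqref{eq:model}.

\medskip
\noindent\textbf{Result 1.} \textit{For small $\epsilon>0$, every
$\epsilon$-faithful load that runs for a time $t$ releases the heat
\begin{equation}
\frac{Q}{T_{loss}}\ \ge\ \left(h-C\epsilon^{1/65}\right)t-\ln d_w-C_\epsilon .
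\label{eq:bound}
\end{equation}
After a transient, S stays within $C\epsilon^{1/16}$ of $\rho^{ss}$ in trace
norm. The constant $C$ depends only on the model, and $C_\epsilon$ only on the
model and on $\epsilon$.}
\medskip

The proof (SI~II\,A and II\,B) has two steps. First, the recent part of the
record can be decoded from any faithful load, together with its correlations
with S. Second, $\cL_0$ degrades these correlations, which raises the entropy of
S and M at the rate $h$ or faster. Only the bath can absorb this entropy.

We call a model \emph{phase symmetric} if there is a Hermitian $N$ with
$[N,A]=-A$ such that $\cL_0$ commutes with $[N,\cdot\,]$. This is the usual
situation under incoherent light. One takes $N=|\alpha\rangle\langle\alpha|$ in
donor-acceptor models and the exciton number in FMO models.

\medskip
\noindent\textbf{Result 2.} \textit{In every phase symmetric model with $j>0$,
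one has $h>0$.}
\medskip

Reading the whole flow into the sink as power means setting $\dot Q=0$. By
Results 1 and 2 this is impossible whenever a current flows. Thus the
inconsistency found in \cite{gk} is present for \emph{all} such parameters,
including those for which the entropy production computed there is positive.

\subsection*{Thermodynamically-consistent model}

The bound is reached by a load that writes the record explicitly. Its medium is
a pool of $n$ TLSs, similar to the quinone pool of \cite{gk}, and it works in
two stages.

\textit{i) Transfer.} Once per step an empty TLS, with lowering operator $b$, is
coupled to S by a pulse $H_{trans}\propto i(Ab^\dagger-A^\dagger b)$. This
realizes Eq.~\eqref{eq:W}.

\textit{ii) Unloading.} After $n$ steps the pool is emptied by an almost
reversible erasure. It is emptied as a whole, because the TLSs are correlated.
Erasing them one at a time would cost a heat rate of order
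$T_{loss}\,j\ln(1/j\delta)$, which diverges as $\delta\to0$.

\medskip
\noindent\textbf{Result 3.} \textit{For every $\epsilon>0$ and every $h'>h$,
this scheme gives an $\epsilon$-faithful load with $\dot Q\le T_{loss}h'$.
Therefore the optimal power over all faithful loads tends, as $\epsilon\to0$, to}
\begin{equation}
-P^{sink}=J_{abs}+J_{loss}-T_{loss}\,h .
\label{eq:main}
\end{equation}
\medskip

Equation \eqref{eq:main} repairs a sink model without changing its dynamics. If
each $\cL_i$ preserves the Gibbs state of $H_S$ at $T_i$, then (SI~I\,B)
\begin{equation}
\sigma=h-\frac{J_{abs}}{T_{abs}}-\frac{J_{loss}}{T_{loss}}\ge0 .
\label{eq:second}
\end{equation}
Hence $-P^{sink}\le(1-T_{loss}/T_{abs})J_{abs}$, and no power is extracted at a
single temperature. The bound of \cite{hj} is Eq.~\eqref{eq:main} with $h$
replaced by
\begin{equation}
h_{st}=\Tr[(\cD\rho^{ss})\ln\rho^{ss}]\le h ,
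\label{eq:hst}
\end{equation}
where we take $\rho^{ss}$ of full rank. To find the difference between the two,
we introduce the spectrum of the excitations that enter the sink and its width
$\kappa$,
\begin{gather}
\bar n(\nu)=2\Gamma\,\mathrm{Re}\int_0^\infty dt\,e^{-i\nu t}\,
\Tr[A^\dagger e^{t\cL}(A\rho^{ss})],\nonumber\\
\ln(2\pi\kappa)=-\int d\nu\,\frac{\bar n(\nu)}{2\pi j}\ln\frac{\bar n(\nu)}{2\pi j}.
\label{eq:kappa}
\end{gather}
For a Lorentzian line, $\kappa$ is the full width at half maximum.

By \emph{weak light} we mean a family of models with fixed $d$, $A$ and
$\Gamma$, bounded $\cL_0$ and uniformly exponential relaxation, in which
$j\to0$ and pairs of excitations are rare:
\begin{equation}
\Gamma^2\,\Tr[\Pi\,e^{t\cL}(A\rho^{ss}A^\dagger)]\le Cj^2\quad\text{for all }t\ge0 .
\label{eq:pairs}
\end{equation}

\medskip
\noindent\textbf{Result 4.} \textit{Let $g(x)=(1+x)\ln(1+x)-x\ln x$. Phase
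symmetric models satisfy $h\le\int\frac{d\nu}{2\pi}\,g(\bar n(\nu))$ at any
intensity. In weak light they satisfy}
\begin{equation}
h=j\left(1+\ln\frac{\kappa}{j}\right)+O\!\left(j^{3/2}\ln^2\frac{\Gamma}{j}\right).
\label{eq:weak}
\end{equation}
\medskip

The upper bound is the Planck entropy flux used for radiation \cite{landsberg}.
Equation \eqref{eq:weak} shows that it becomes exact in weak light, although S
is not a linear system.

Consider the donor-acceptor models of \cite{dorfman,creatore}, in the form
analyzed in \cite{gk}, where the baths induce jumps between energy levels. The
sink transition has frequency $\omega_{rc}$, so that
$J_{abs}+J_{loss}=\omega_{rc}j$, with $j=\Gamma\rho^{ss}_{\alpha\alpha}$. The
line is Lorentzian, and $\kappa\ge\Gamma$ is the sum of all the rates out of
$\alpha$ and out of $\beta$. Using $h_{st}$ gives the familiar power $j\,eV$,
with $eV=\omega_{rc}+T_{loss}\ln(\rho^{ss}_{\alpha\alpha}/\rho^{ss}_{\beta\beta})$.
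As the photon occupation tends to zero, Eqs.~\eqref{eq:main} and \eqref{eq:weak}
give instead
\begin{equation}
\frac{-P^{sink}}{j}=eV-T_{loss}\left(1+\ln\frac{\kappa}{\Gamma\rho^{ss}_{\beta\beta}}\right)+o(1).
\label{eq:voltage}
\end{equation}
The deficit is at least $T_{loss}$ per excitation, about 26~meV at room
temperature. Adding pure dephasing leaves $j$ and $V$ unchanged, but it increases
$\kappa$ and lowers the power.

The three level model of \cite{gk} has
$j=\Gamma/(1+2e^{(\omega_{abs}+\omega_{rc}/2)/T_{abs}})$ and
$\kappa=\Gamma(1+n_c+n_h)$, where $n_c$ and $n_h$ are the phonon and photon
occupations. The decay scheme assigns it the work $\omega_{rc}$ per excitation.
The correct value, as $n_h\to0$, is
\begin{equation}
\frac{-P^{sink}}{j}=\omega_{rc}
-\frac{T_{loss}}{T_{abs}}\left(\omega_{abs}+\frac{\omega_{rc}}2\right)
-T_{loss}\left[1+\ln(2+2n_c)\right]+o(1).
\end{equation}

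\subsection*{Conclusions}

We have found the largest power compatible with the sink master equation,
Eq.~\eqref{eq:main}. It is attained by a Hamiltonian transfer that keeps the
dynamics of the sink. Hence the steady state currents, yields and coherences
predicted by sink models, including environment assisted transport, are also
predictions of a thermodynamically consistent model. The power assigned to them
must be corrected, and in weak light the correction requires only the current
and the emission spectrum.

The bound applies to devices that reproduce the Lindblad term $\cD$, including
its action on coherences. A device that only maintains $\rho^{ss}$ is subject to
the weaker bound of \cite{hj}. The optimal load is an idealized driven device,
and we do not claim that a real RC approaches it. In Eq.~\eqref{eq:voltage} the
limit $\epsilon\to0$ precedes the weak light limit, and the exponent in
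Eq.~\eqref{eq:bound} has not been optimized.

\section*{Supplementary information}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We set $\Gamma=1$, and $\delta$ is a small power of $1/2$. The positive
constants $C$ and $c$ may change from line to line. They depend only on $d$, on
a bound for $\cL_0$ and on the relaxation constants of $\cL$, and never on the
load. Errors $O(\cdot)$ are in trace norm for states and in diamond norm for
maps. We often use $K_\delta A=A$ and $K_\delta^2=1-p\Pi$.

\section{Entropy of the record}

\subsection{Basic estimates}

Let $\cW_\delta=W_\delta\cdot W_\delta^\dagger$ and
$\cT_\delta=\cW_\delta e^{\delta\cL_0}$. The reduced step on S is
$\cM_\delta=e^{\delta\cD}e^{\delta\cL_0}=e^{\delta\cL}+O(\delta^2)$.

\textit{Relaxation.} A unique steady state attracts all states \cite{sw}. So
after some fixed time $e^{t\cL}$ contracts traceless operators by $1/4$, and the
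corresponding power of $\cM_\delta$ contracts them by $1/2$. For traceless $X$,
iterating and telescoping give
\begin{equation}
\|\cM_\delta^kX\|_1\le Ce^{-ck\delta}\|X\|_1,\qquad
\|(\cM_\delta^k-e^{k\delta\cL})X\|_1\le C\delta e^{-ck\delta}\|X\|_1 .
\label{eq:mix}
\end{equation}
Since $\cM_\delta-e^{\delta\cL}$ has traceless output, also
$\cM_\delta^k=e^{k\delta\cL}+O(\delta)$ uniformly in $k$. Thus $\cM_\delta$ has
a unique fixed state $\rho_\delta=\rho^{ss}+O(\delta)$. We write
$\omega_n=\cT_\delta^n\rho_\delta$ for the state of S and $E^n=E_1\ldots E_n$.

\textit{Change of step.} Let $\Delta=m\delta\le1$. Since $A^2=0$, applying
$W_\delta$ $m$ times excites at most one TLS. The result is $W_\Delta$ followed
by the isometry
\[
|0\rangle\mapsto|0\ldots0\rangle,\qquad
|1\rangle\mapsto\mathrm{const}\sum_k(1-p)^{k/2}|1_k\rangle ,
\]
whose action on states we denote by $\cI$. Expanding in $\cL_0$,
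\[
\cT_\delta^m=\cW_\delta^m+\delta\sum_{k=0}^{m-1}\cW_\delta^{m-k}\cL_0\cW_\delta^k+O(\Delta^2).
\]
The map $\cW_\delta^k$ is within $O(\sqrt\Delta)$ of attaching $k$ empty TLSs,
which commutes with $\cL_0$. Therefore
\begin{equation}
\cT_\delta^m=\cI\,\cT_\Delta+O(\Delta^{3/2}).
\label{eq:scale}
\end{equation}

\textit{Continuity.} Let two states of $XY$ be within $\eta$ in trace norm. By
\cite{winter}, their conditional entropies $S(X|Y)$ differ by at most
$f(\eta,\dim X)$, where $f(\eta,D)=\eta\ln D+g(\eta/2)$.

Suppose that $X$ consists of $m$ TLSs, and possibly S. Suppose also that in both
states more than $k_0$ TLSs are excited with probability at most $q$. Then the
difference is at most
\begin{equation}
f\big(\eta,d(m+1)^{k_0}\big)+2f\big(3\sqrt q,d\,2^m\big).
\label{eq:cont}
\end{equation}
To see this, apply the channel on $X$ that projects on at most $k_0$ excitations
and, upon failure, prepares a fixed state of that subspace. It moves each state
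by at most $2\sqrt q+q$ and does not increase their distance. In the record, any
$k$ given TLSs are all excited with probability at most $\delta^k$, so we may take
\begin{equation}
q=(m\delta)^{k_0+1}/(k_0+1)! .
\label{eq:tail}
\end{equation}

\textit{Entropy gain.} For a state $\rho$ of S and any other system $Y$, let
\begin{equation}
F_s(\rho)=S(e^{s\cL_0}\rho)-S(\rho)=S(\cT_s\rho)-S(\rho).
\end{equation}
This is a difference of two entropies of S conditioned on $Y$. Hence
$|F_s|\le2\ln d$, and $F_s$ changes by at most $2f(\eta,d)$ when $\rho$ moves by
$\eta$. Moreover $F_s=-S(B|\mathrm SY)$, where $B$ is the environment in an
isometric dilation of $e^{s\cL_0}$. By strong subadditivity, \emph{a channel on
$Y$ cannot increase $F_s$}.

\subsection{Continuum limit}

By stationarity and subadditivity, $h_\delta$ exists and equals
$\inf_nS(E^n)/n\delta$. Let $I_n$ be the supremum of the mutual information
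between $n$ consecutive TLSs and finitely many preceding ones. The chain rule
over blocks gives $n\delta h_\delta\ge S(E^n)-I_n$. The block is generated from
S alone, so $I_n\le2\ln d$. Thus
\begin{equation}
0\le S(E^n)-n\delta h_\delta\le I_n\le2\ln d .
\label{eq:block}
\end{equation}

We compare the steps $\delta$ and $\delta/2$ over a time $\tau=n\delta$ between
$\delta^{-1/4}$ and $2\delta^{-1/4}$. By Eq.~\eqref{eq:scale}, after applying
$\cI$ to the first record, the two records are within
$Cn\delta^{3/2}\le C\delta^{1/4}$. We use Eq.~\eqref{eq:cont} with
$k_0=\lceil8\tau\rceil$, for which $q\le e^{-8\tau}$. The two entropies then
differ by at most $C\tau\delta^{1/4}\ln(1/\delta)$, and Eq.~\eqref{eq:block}
gives $|h_\delta-h_{\delta/2}|\le C\delta^{1/4}\ln(1/\delta)$. These differences
are summable, so $h$ exists and
\begin{equation}
|h_\delta-h|\le C\delta^{1/4}\ln(1/\delta).
\label{eq:rate}
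\end{equation}

Discarding the oldest TLS of $\omega_{k+1}$ leaves $\omega_k$. Hence the
increments $S(\omega_{k+1})-S(\omega_k)=F_\delta(\omega_k)$ do not decrease with
$k$, and their limit is $\delta h_\delta$. For $k\ge n$ they are at least the
mean of the first $n$ increments. Since
$S(\omega_n)-S(\omega_0)\ge S(E^n)-2\ln d$,
\begin{equation}
S(\omega_{n+m})-S(\omega_n)\ge m\delta\left(h_\delta-\frac{2\ln d}{n\delta}\right).
\label{eq:incr}
\end{equation}

The same monotonicity gives $h_\delta\ge F_\delta(\rho_\delta)/\delta$. For
$\rho^{ss}$ of full rank, the right side tends to
$-\Tr[(\cL_0\rho^{ss})\ln\rho^{ss}]=h_{st}$, which proves Eq.~\eqref{eq:hst}. If
each $\cL_i$ preserves its Gibbs state, Spohn's inequality \cite{spohn} gives
$\dot S\ge\sum_i\Tr[H_S\cL_i\rho]/T_i$ along the evolution $e^{t\cL_0}$. Then
$F_\delta(\rho_\delta)/\delta\ge\sum_iJ_i/T_i-o(1)$, which proves
Eq.~\eqref{eq:second}.

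\subsection{Positivity (Result 2)}

In a phase symmetric model $\rho_\delta$ commutes with $N$, by uniqueness, and
$(N+b^\dagger b)W_\delta=W_\delta N$. So the state of $E^n$ is block diagonal in
the number $N_E$ of excited TLSs. Its entropy is at least
$-\ln\max_k\Pr(N_E=k)$, and each of these probabilities is at most
$\int_0^{2\pi}\frac{d\chi}{2\pi}|\langle e^{i\chi N_E}\rangle|$. Letting
$\delta\to0$ at fixed integer $\tau=n\delta$ in Eq.~\eqref{eq:block} gives
\begin{equation}
\tau h\ge-\ln\int_0^{2\pi}\frac{d\chi}{2\pi}\left|\Tr\,e^{\tau\cL_\chi}\rho^{ss}\right|-2\ln d,
\qquad \cL_\chi=\cL+(e^{i\chi}-1)A\cdot A^\dagger .
\end{equation}
By dominated convergence, it suffices to show that the integrand tends to zero
as $\tau\to\infty$ for all but finitely many $\chi$. The maps $e^{\tau\cL_\chi}$
are contractions, so we only need to exclude eigenvalues on the imaginary axis.

Write $\cL_\chi\rho=\Lambda\rho+\rho\Lambda^\dagger+\sum_az_aB_a\rho B_a^\dagger$,
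with $z_a=e^{i\chi}$ for the sink and $z_a=1$ for the other jumps. The support
of $\rho^{ss}$ is invariant under $\Lambda$ and all the $B_a$ \cite{sw}, and we
restrict to it. Suppose that
$\Lambda^\dagger X+X\Lambda+\sum_az_aB_a^\dagger XB_a=i\lambda X$, with
$\lambda$ real and $X\ne0$. Using
$\Lambda+\Lambda^\dagger=-\sum_aB_a^\dagger B_a$, direct expansion gives
\[
\cL^\dagger(X^\dagger X)=\sum_a(z_aXB_a-B_aX)^\dagger(z_aXB_a-B_aX).
\]
The left side has zero mean in $\rho^{ss}$, so $z_aXB_a=B_aX$ for all $a$. Then
$\cL^\dagger(X^\dagger X)=0$, so $X^\dagger X$ is a multiple of the identity and
$X$ is invertible. The eigenvalue equation becomes $[X,\Lambda]=i\lambda X$.
Multiplying by $X^{-1}$ and taking the trace gives $\lambda=0$.

An imaginary eigenvalue therefore requires $\det\cL_\chi=0$. This determinant is
a polynomial in $e^{i\chi}$. It is not identically zero, because the simple
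eigenvalue $0$ of $\cL$ moves to $ij\chi+O(\chi^2)$ and $j>0$. So it has
finitely many zeros, and $h>0$.

\subsection{Weak light (Result 4)}

\textit{Spectrum.} Let $\varrho=e^{\delta\cL_0}\rho_\delta$ and
$G_k=\langle b_{l+k}^\dagger b_l\rangle=G_{-k}^*$. Equation \eqref{eq:W} gives
\[
G_0=p\,\Tr[\Pi\varrho],\qquad
G_k=p\,\Tr[A^\dagger e^{\delta\cL_0}\cM_\delta^{k-1}(A\varrho K_\delta)]\quad(k\ge1).
\]
By phase symmetry $A\varrho K_\delta$ and $A\rho^{ss}$ are traceless. From
Eq.~\eqref{eq:mix} and $\cM_\delta=1+O(\delta)$ we obtain
\begin{gather*}
G_k=\delta\,\Tr[A^\dagger e^{k\delta\cL}(A\rho^{ss})]+O(\delta^2e^{-ck\delta})\quad(k\ge0),\\
\sum_{k\in\mathbb Z}|G_{k+1}-2G_k+G_{k-1}|\le C\delta^2 .
\end{gather*}
Define $\bar n_\delta(\nu)=\sum_kG_ke^{-i\nu k\delta}\ge0$ for
$|\nu|\le\pi/\delta$, and zero otherwise. The first estimate gives
$|\bar n_\delta-\bar n|\le C\delta(1+|\nu|)$. Both together give
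$\bar n_\delta\le C/(1+\nu^2)$, and hence the same bound for $\bar n$. We use
$|g(x)-g(y)|\le g(|x-y|)$ and split the integral at $|\nu|=\delta^{-1/3}$:
\begin{equation}
\int d\nu\,|g(\bar n_\delta)-g(\bar n)|\le C\delta^{1/3}\ln(1/\delta).
\label{eq:gconv}
\end{equation}

\textit{Upper bound.} Let $G$ be the $n\times n$ Toeplitz matrix $(G_{k-l})$.
Regard the TLSs as bosonic modes and pass to the eigenmodes of $G$. A mode with
mean occupation $x$ has entropy at most $g(x)$, so $S(E^n)\le\Tr\,g(G)$. By
Szeg\H{o}'s theorem \cite{szego},
$\Tr\,g(G)/n\delta\to\int\frac{d\nu}{2\pi}g(\bar n_\delta)$. With
Eq.~\eqref{eq:gconv}, this proves the upper bound on $h$.

\textit{Lower bound.} Choose $\delta$ of order $j^8$ and $\tau=n\delta$ of order
$j^{-1/2}$. Two given TLSs at distance $k$ are both excited with probability
$p^2\Tr[\Pi e^{\delta\cL_0}\cM_\delta^{k-1}(A\varrho A^\dagger)]$. By
Eq.~\eqref{eq:pairs} this is at most $C\delta^2j^2$. Therefore
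$\langle N_E(N_E-1)\rangle\le Cj$, while $\Tr\,G=\langle N_E\rangle\le C\sqrt j$.

Let $p_0$ and $\pi_1$ be the blocks of the state of $E^n$ with zero and one
excitations, and let $u(x)=-x\ln x$. Then $S(E^n)\ge u(p_0)+\Tr\,u(\pi_1)$. We
need three estimates.

1) $u(p_0)\ge p_0(1-p_0)\ge\Tr\,G-Cj$.

2) $G^T=\pi_1+G'$, where $G'\ge0$ comes from the higher blocks and
$\Tr\,G'\le Cj$. The upper bound on the entropy of a mixture gives
$\Tr\,u(\pi_1)\ge\Tr\,u(G)-\Tr\,u(G')$. Since $\ln n\le C\ln(1/j)$, we have
$\Tr\,u(G')\le Cj\ln(1/j)$.

3) $G$ is a compression of the operator of multiplication by $\bar n_\delta$.
Jensen's inequality in each eigenvector of $G$ gives
$\Tr\,u(G)\ge\tau\int\frac{d\nu}{2\pi}u(\bar n_\delta)$.

\noindent Together they give
\begin{equation}
S(E^n)\ge\tau\int\frac{d\nu}{2\pi}\left[\bar n_\delta+u(\bar n_\delta)\right]-Cj\ln(1/j).
\label{eq:low}
\end{equation}

Next we bound $I_n$. Let $E'$ be the part of the block emitted in the first
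$\ell=C\ln(1/j)$ units of time. By Eq.~\eqref{eq:mix}, after that time the state
of S and the TLSs that precede the block is within $j$ of a product state. Hence
\[
I_n\le f(j,d)+2S(E')\le f(j,d)+\frac{2\ell}{\delta}\,g(G_0)\le Cj\ln^2(1/j).
\]

Finally, $0\le g(x)-x-u(x)\le x^2/2$. Since $\|A\varrho\|_1\le C\sqrt j$, both
$\bar n_\delta$ and $\bar n$ are at most $C\sqrt j$, and their squares have
integrals at most $Cj^{3/2}$. Combining Eqs.~\eqref{eq:block}, \eqref{eq:rate},
\eqref{eq:gconv} and \eqref{eq:low} with the upper bound,
\[
h=\int\frac{d\nu}{2\pi}\left[\bar n+u(\bar n)\right]+O\big(j^{3/2}\ln^2(1/j)\big).
\]
Because $\int\frac{d\nu}{2\pi}\bar n=j$, this is Eq.~\eqref{eq:weak}.

\textit{Donor-acceptor models.} The models used in the main text satisfy the
weak light conditions as $n_h\to0$. At $n_h=0$ they have a unique steady state,
so their relaxation is uniform for small $n_h$. Every path from $\beta$ to
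$\alpha$ contains an absorption, and one absorption suffices. Hence $j$ is of
order $n_h$, and the population of $\alpha$ after a start in $\beta$ is $O(n_h)$
at all times. This is Eq.~\eqref{eq:pairs}. The line is Lorentzian because
$e^{t\cL}A=e^{(i\omega_{rc}-\kappa/2)t}A$.

\section{General models for the RC/circuit}

\subsection{A faithful load holds the record}

Take an $\epsilon$-faithful load with $\epsilon\le\delta^8$, and write
$\rho(t)=\rho_{SM}(t)$. We show that for each $t$ there is an isometry $Y$, from
M to M plus one TLS $E$, such that
\begin{equation}
Y\rho(t+\delta)Y^\dagger=\cT_\delta\,\rho(t)+O(\delta^{3/2}).
\label{eq:decode}
\end{equation}
The underlying reason is that $e^{\delta\cD}$ is an extreme channel in the sense
of Choi \cite{choi}. A projection on the span of the Kraus operators, as below,
is also used in \cite{douglas}.

Put $\rho=\rho(t)$, $\mu=\rho_M(t)$ and $\|X\|_\mu=\|X(1\otimes\mu^{1/2})\|_2$.
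Every state obeys $\rho\le d\,(1\otimes\mu)$. Let $X$ and $X'$ be contractions,
and let $R=B\rho B'^\dagger$ with fixed operators $B$ and $B'$ on S. The
Cauchy-Schwarz inequality gives
\begin{equation}
\|XRX^\dagger-X'RX'^\dagger\|_1\le C\|X-X'\|_\mu .
\label{eq:dom}
\end{equation}
By linearity this holds for $R=\cL_0\rho$ as well as for $R=\rho$. In this way
a test on a fresh system controls the actual, correlated state.

Given a subspace $\mathcal K$ of operators on S, split
$U_{t,s}=U_\parallel+U_\perp$ by projecting the S factor on $\mathcal K$ in the
Hilbert-Schmidt product. Expanding in an orthonormal operator basis shows that
the Choi state of the channel \eqref{eq:faithful} has weight
$\|U_\perp\|_\mu^2/d$ outside $\mathcal K$. We use this twice.

1) Let $\mathcal K$ be the multiples of the identity, and $s\le\delta$. Then
$\|U_\perp\|_\mu\le C\sqrt\delta$, and $U_\parallel=\Tr_S[U_{t,s}]/d$ is a
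contraction on M alone, whose action commutes with $\cL_0$. With
$\cU_s=U_{t,s}\cdot U_{t,s}^\dagger$, Eq.~\eqref{eq:dom} gives
$\cL_0\cU_s\rho=\cU_s\cL_0\rho+O(\sqrt\delta)$. The Dyson expansion of
Eq.~\eqref{eq:joint} in $\cL_0$ then reads
\begin{equation}
\rho(t+\delta)=\cU_\delta\Big(\rho+\int_0^\delta ds\,\cU_s^{-1}\cL_0\cU_s\rho\Big)+O(\delta^2)
=\cU_\delta(\rho+\delta\cL_0\rho)+O(\delta^{3/2}).
\label{eq:dyson}
\end{equation}

2) Let $s=\delta$ and $\mathcal K=\mathrm{span}\{K_\delta,A\}$, which supports
the Choi state of $e^{\delta\cD}$. Then $\|U_\perp\|_\mu\le\sqrt{d\epsilon}$.
Write $U_\parallel=K_\delta\otimes Z_0+\sqrt p\,A\otimes Z_1$, so that
\[
U_\parallel^\dagger U_\parallel-1=(1-p\Pi)\otimes(Z_0^\dagger Z_0-1)
+p\Pi\otimes(Z_1^\dagger Z_1-1)+\sqrt p\,(A\otimes Z_0^\dagger Z_1+\mathrm{h.c.}).
\]
Multiply on both sides by $\mu^{1/2}$. Since $U_{t,\delta}$ is unitary, the left
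side then has trace norm at most $C\sqrt\epsilon$. The operators $1-\Pi$, $\Pi$,
$A$ and $A^\dagger$ are nonzero and mutually orthogonal. So $1-p\Pi$, $\Pi$, $A$
and $A^\dagger$ are linearly independent, uniformly in $p$, and each coefficient
is bounded separately. With $Z=Z_0\otimes\langle0|+Z_1\otimes\langle1|$ and
$\mu'=\mu\otimes1_E$, this says
\[
\|a-\mu'\|_1\le C\sqrt\epsilon/p,\qquad a=\mu'^{1/2}Z^\dagger Z\mu'^{1/2}.
\]
By the polar decomposition, there is an isometry $Y$ from M to M$E$ with
$YZ\mu'^{1/2}=a^{1/2}$. The Powers-St{\o}rmer inequality \cite{ps},
$\|a^{1/2}-\mu'^{1/2}\|_2^2\le\|a-\mu'\|_1$, gives
$\|(YZ-1)\mu'^{1/2}\|_2\le C\epsilon^{1/4}\delta^{-1/2}$. Since
$U_\parallel=ZW_\delta$ and $W_\delta W_\delta^\dagger\le1$,
\[
\|YU_{t,\delta}-W_\delta\|_\mu\le\|U_\perp\|_\mu+\sqrt d\,\|(YZ-1)\mu'^{1/2}\|_2\le C\delta^{3/2}.
\]
Together with Eqs.~\eqref{eq:dom} and \eqref{eq:dyson}, this proves
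Eq.~\eqref{eq:decode}.

Tracing Eq.~\eqref{eq:decode} down to S and using Eq.~\eqref{eq:mix} gives
\begin{equation}
\|\rho_S(t)-\rho_\delta\|_1\le C(\sqrt\delta+e^{-ct}).
\label{eq:close}
\end{equation}
The isometries $Y$ act on M and $\cT_\delta$ acts on S, so they commute. We may
therefore apply the isometries of the last $n$ steps, latest first, and then
discard M. The errors add. For $\tau=n\delta\ge1$ and
$t\ge t_0=\tau+C\ln(1/\delta)$, this defines a channel $\mathcal Y$ from M to
$E^n$ with
\begin{equation}
\|\mathcal Y\rho(t)-\omega_n\|_1\le C\tau\sqrt\delta .
\label{eq:record}
\end{equation}

\subsection{Heat released by a faithful load (Result 1)}

We may assume that $\rho(0)$, and hence $\rho(t)$, has full rank. Otherwise we
mix the initial state of S and the medium with a small multiple of the identity.
This at most doubles $\epsilon$, and the admixture is removed at the end by
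continuity. The Hamiltonian in Eq.~\eqref{eq:joint} conserves entropy, so
\[
\frac{d}{dt}S(\rho)=\Phi(\rho),\qquad\Phi(\rho)=-\Tr[(\cL_0\rho)\ln\rho].
\]

\textit{Finite step bound.} The function $\Phi$ is not uniformly continuous, so
we first compare it with $F_\Delta$. We claim that, for $\Delta\le1/2$ and M of
any dimension,
\begin{equation}
F_\Delta(\rho)\le\Delta\,\Phi(\rho)+C\Delta^2\ln(1/\Delta).
\label{eq:finite}
\end{equation}
Let $\zeta=\Delta^2$ and $\tilde\rho=(1-\zeta)\rho+(\zeta/d)\,1\otimes\rho_M$.
The logarithm is operator monotone, so
\[
\|\ln\tilde\rho-1\otimes\ln\rho_M\|\le\ln(d/\zeta),\qquad
X=\ln\tilde\rho-\ln[(1-\zeta)\rho]\ge0 .
\]
The remainder $e^{\Delta\cL_0}\rho-\rho-\Delta\cL_0\rho$ is $O(\Delta^2)$ and
has zero partial trace over S. Klein's inequality therefore gives
\begin{align*}
S(e^{\Delta\cL_0}\rho)&\le-\Tr[(\rho+\Delta\cL_0\rho)\ln\tilde\rho]+C\Delta^2\ln(1/\Delta)\\
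&\le S(\rho)+\Delta\,\Phi(\rho)-\Delta\,\Tr[(\cL_0\rho)X]+C\Delta^2\ln(1/\Delta).
\end{align*}
The jump terms of $\cL_0$ give a nonnegative contribution to
$\Tr[(\cL_0\rho)X]$. Its other terms multiply $\rho$ on one side only, so
$-\Tr[(\cL_0\rho)X]\le C\|X\rho^{1/2}\|_2$. We expand in the eigenbases of
$\rho$ and $\tilde\rho$ and use $\ln^2z\le z+z^{-1}-2$:
\[
\|(\ln\tilde\rho-\ln\rho)\rho^{1/2}\|_2^2
=\sum_{i,k}|\langle\tilde r_i|r_k\rangle|^2\,r_k\ln^2\frac{\tilde r_i}{r_k}
\le\Tr[\rho^2\tilde\rho^{-1}]-1\le\frac{\zeta}{1-\zeta}.
\]
So $\|X\rho^{1/2}\|_2\le C\Delta$, which proves Eq.~\eqref{eq:finite}. Taking
$\Delta=1/2$ also shows that $\Phi\ge-C$ at all times.

\textit{Entropy balance.} Let $\delta$ be the smallest power of $2^{-8}$ with
$\epsilon\le\delta^8$. Equation \eqref{eq:close} then gives the statement about
$\rho_S$ in Result 1. Set $\Delta=m\delta=\delta^{1/4}$ and
$\tau=n\delta=\delta^{-1/8}$. For $t\ge t_0$, the monotonicity and continuity of
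$F_\Delta$, with Eq.~\eqref{eq:record}, give
\[
F_\Delta(\rho(t))\ge F_\Delta(\mathcal Y\rho(t))\ge F_\Delta(\omega_n)-C\delta^{3/8}\ln(1/\delta).
\]
By Eq.~\eqref{eq:scale}, the states $\cI\cT_\Delta\omega_n$ and $\omega_{n+m}$
are within $C\Delta^{3/2}=C\delta^{3/8}$, and they have the same marginal on
$E^n$. We apply Eq.~\eqref{eq:cont} to S and the last $m=\Delta^{-3}$ TLSs,
conditioned on $E^n$. We take $k_0=9$, so that $m\sqrt q\le\Delta^2$ by
Eq.~\eqref{eq:tail}. This gives
\[
F_\Delta(\omega_n)\ge S(\omega_{n+m})-S(\omega_n)-C\delta^{3/8}\ln(1/\delta).
\]
Now Eqs.~\eqref{eq:finite}, \eqref{eq:incr} and \eqref{eq:rate} yield, for
$t\ge t_0$,
\begin{equation}
\Phi(\rho(t))\ge h-C\delta^{1/8}\ln(1/\delta)\ge h-C\epsilon^{1/65}.
\label{eq:phi}
\end{equation}
The bath starts in a Gibbs state, so its entropy grows by at most $Q/T_{loss}$.
It is initially uncorrelated with the rest, so subadditivity gives
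\[
S(\rho(t))-S(\rho(0))\le Q/T_{loss}+\ln(d\,d_w).
\]
Integrating Eq.~\eqref{eq:phi}, with $\Phi\ge-C$ before $t_0$, proves
Eq.~\eqref{eq:bound}.

\subsection{Hamiltonian transfer (Result 3)}

Each TLS starts a cycle in the state $\gamma=\mathrm{diag}(1-\xi,\xi)$, with
$\xi>0$ small. The pulse applies $\exp[\theta(Ab^\dagger-A^\dagger b)]$, with
$\sin\theta=\sqrt p$. On an empty TLS this equals $W_\delta$.

The pool is unloaded between two pulses by the swap protocol of Reeb and Wolf
\cite{rw}. For each cycle the bath contains $r$ fresh copies of the pool, with
Hamiltonians $-T_{loss}\ln\gamma_i$ and Gibbs states
\[
\gamma_i=(1-i/r)\,\gamma_0+(i/r)\,\gamma^{\otimes n},\qquad i=1,\ldots,r ,
\]
where $\gamma_0$ is chosen below. The drive swaps the pool with each copy in
turn. Whatever its input, the pool ends in $\gamma^{\otimes n}$, uncorrelated
with S.

\textit{Faithfulness.} An incomplete pulse differs from the identity by
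$O(\sqrt\delta)$. Every later pulse meets an independent TLS in the state
$\gamma$, and acts on S as $e^{\delta\cD}+O(\xi)$. So the channel
\eqref{eq:faithful} equals $e^{s\cD}+O(\sqrt\delta+\xi/\delta)$.

\textit{Heat.} From one cycle to the next, S evolves under a fixed channel. This
channel tends to $\cM_\delta^n$ as $\xi$ and the pulse duration tend to zero.
When both are small it is therefore relaxing, and the state of the used pool
converges over many cycles. We choose $\gamma_0$ to be this limit, which is as
close as desired to the state of $E^n$ in $\omega_n$. The heat per cycle,
divided by $T_{loss}$, then converges to
\[
\sum_{i=1}^r\Tr[(\gamma_i-\gamma_{i-1})\ln\gamma_i]
=S(\gamma_0)-S(\gamma^{\otimes n})+\sum_{i=1}^rD(\gamma_{i-1}\|\gamma_i).
\]
The relative entropies obey
$D(\gamma_{i-1}\|\gamma_i)\le\Tr[(\gamma_{i-1}-\gamma_i)^2\gamma_i^{-1}]\le2/(\xi^nri)$,
so their sum vanishes as $r\to\infty$. By Eq.~\eqref{eq:block},
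$\dot Q/T_{loss}$ thus exceeds $h_\delta+2\ln d/n\delta$ by an arbitrarily small
amount at most.

We choose first $\delta$, then $n$, then $\xi$ and the pulse duration, and last
$r$. This gives an $\epsilon$-faithful load with $\dot Q\le T_{loss}h'$, whose
medium has the fixed dimension $2^n$. By Result 1, no faithful load does better
as $\epsilon\to0$, and the heat currents of S tend to $J_{abs}$ and $J_{loss}$.
This proves Eq.~\eqref{eq:main}.

\end{document}
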